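\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,times,a4wide}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{question}{Question}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\SP}{\mathbb{S}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The wave equation and the Kneser--Poulsen conjecture]{The Wave Equation and the Kneser--Poulsen Conjecture for Large Balls in Hyperbolic 3-Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Kneser--Poulsen conjecture, contraction, mean width, horosphere, Kirchhoff's formula}

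\begin{abstract}
The Kneser--Poulsen conjecture asserts that contracting the centers of a family of balls cannot enlarge the volume of their union or reduce the volume of their intersection. In Euclidean space its limit for large radii is the mean width inequality of Sudakov, Alexander, Capoyleas and Pach. We prove the corresponding limit in hyperbolic 3-space: under any contraction of a compact set, the measure of the horoballs meeting the set does not increase, and the measure of the horoballs containing it does not decrease. We then prove both Kneser--Poulsen inequalities in $\HH^3$ for strict contractions and all large radii. For congruent balls the threshold is explicit and does not depend on the number of balls. For arbitrary contractions we also prove both inequalities on average over the radius. No continuous motion of the centers is used. The proofs rest on Kirchhoff's formula on the product of two light cones.
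\end{abstract}

\maketitle

\section{Introduction}
A map between metric spaces is a \emph{contraction} if it increases no distance. Likewise, a configuration $q=(q_1,\dots,q_N)$ is a contraction of $p=(p_1,\dots,p_N)$ if $d(q_i,q_j)\le d(p_i,p_j)$ for all $i,j$. It is a \emph{strict} contraction if the inequality is strict whenever $i\ne j$. The Kneser--Poulsen conjecture \cite{Kneser,Poulsen} and its dual, in the form stated in \cite{CH}, predict that for every contraction in Euclidean, spherical or hyperbolic space, and for all radii $r_i$,
\begin{equation}\label{KP}
\vol\bigcup_i B(q_i,r_i)\le\vol\bigcup_i B(p_i,r_i),\qquad
\vol\bigcap_i B(q_i,r_i)\ge\vol\bigcap_i B(p_i,r_i).
\end{equation}

Csik\'os \cite{Csikos} proved \eqref{KP} in all three geometries when $p$ is joined to $q$ by a continuous contraction. In Euclidean $n$-space such a motion always exists after doubling the dimension, and Bezdek--Connelly \cite{BC} used it to settle the planar case. Recently Wu--Peng \cite{WP} and Arman--Bondarenko--Prymak--Radchenko \cite{ABPR} treated $n+4$ and $n+5$ Euclidean balls. For arbitrarily many Euclidean balls, the basic result concerns the limit of large radii. The first correction to the volume is then a multiple of the mean width of the convex hull of the centers, and this does not increase under contractions, by Sudakov \cite{Sudakov}, Alexander \cite{Alexander} and Capoyleas--Pach \cite{CP}. Gorbovickis \cite{G1} sharpened this theorem and obtained \eqref{KP} for congruent balls whose radius exceeds a threshold depending on $p$ and $q$.

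In hyperbolic space, the results that allow arbitrary contractions are two-dimensional. Gorbovickis \cite{G2} treated simply connected unions of disks. Csik\'os--Horv\'ath \cite{CH} treated intersections of disks and the perimeter of the convex hull, and they pointed out that the proofs of the mean width inequality depend on the Euclidean structure and have no evident hyperbolic counterpart. Both papers argue by induction along a central set, which is a tree only in dimension two. This leaves the following problem.

\begin{question}\label{Q}
Does the limit of \eqref{KP} for large radii hold in $\HH^3$? If so, can one pass from the limit back to balls of finite radius?
\end{question}

In $\HH^3$ the limit is governed by horoballs. Let $\mu$ be the invariant measure on the set of closed horoballs, normalized as in Section \ref{sec-cone}. For a nonempty compact set $K\subset\HH^3$ put
\begin{equation}\label{defW}
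W^\cup(K)=2\mu\{\text{horoballs meeting }K\},\qquad W^\cap(K)=2\mu\{\text{horoballs containing }K\}.
\end{equation}
Write $K^\cup_R=\bigcup_{p\in K}B(p,R)$ and $K^\cap_R=\bigcap_{p\in K}B(p,R)$. We shall see that $8e^{-2R}\vol K^*_R\to W^*(K)$ as $R\to\infty$, for $*\in\{\cup,\cap\}$. If $K$ is connected, then $\frac12(W^\cup-W^\cap)(K)$ is the measure of the horospheres meeting $K$, that is, its horospherical mean width. Our first theorem answers the first part of Question \ref{Q}.

\begin{thm}[Horospherical mean width inequality]\label{thm-main}
For every nonempty compact set $K\subset\HH^3$ and every contraction $\varphi:K\to\HH^3$,
\[
W^\cup(\varphi(K))\le W^\cup(K),\qquad W^\cap(\varphi(K))\ge W^\cap(K).
\]
Moreover, let $q$ be any contraction of a finite configuration $p$ in $\HH^3$, and let $a_1,\dots,a_N\in\RR$. Then both inequalities \eqref{KP} hold for the radii $r_i=R+a_i$ up to an additive error that stays bounded as $R\to\infty$.
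\end{thm}

The volumes in the last statement grow like $e^{2R}$. For strict contractions the error can be removed, and this answers the second part of Question \ref{Q} for them.

\begin{thm}[Kneser--Poulsen inequalities for large radii]\label{thm-large}\
\begin{enumerate}
\item Let $K\subset\HH^3$ be a compact set of diameter $D>0$, and let $\varphi:K\to\HH^3$ be $\lambda$-Lipschitz with $0\le\lambda<1$. If
\[
R\ \ge\ 3D+6+\tfrac12\log\frac1{1-\lambda^2},
\]
then $\vol \varphi(K)^\cup_R<\vol K^\cup_R$ and $\vol \varphi(K)^\cap_R>\vol K^\cap_R$.
\item Let $q$ be a strict contraction of a finite configuration $p$ in $\HH^3$, and let $a_1,\dots,a_N\in\RR$. Then both inequalities \eqref{KP} hold for the radii $r_i=R+a_i$ for all sufficiently large $R$.
\end{enumerate}
\end{thm}

The method also gives information about small radii, with no strictness assumption.

\begin{thm}[Kneser--Poulsen inequalities on average]\label{thm-average}
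For every nonempty compact set $K\subset\HH^3$, every contraction $\varphi:K\to\HH^3$ and every integer $k\ge2$,
\[
\int_0^\infty\big(\vol K^\cup_R-\vol\varphi(K)^\cup_R\big)\frac{\sinh R}{\cosh^{2k+1}R}\di R\ \ge\ 0 .
\]
The reverse inequality holds with $\cap$ in place of $\cup$.
\end{thm}

Alexander's paper \cite{Alexander} is phrased in terms of total mean curvature, and Theorem \ref{thm-main} has such a form as well. Call a compact convex body \emph{uniformly h-convex} if its boundary is smooth and its principal curvatures satisfy $\kappa_1,\kappa_2>1$. Let $A(K)$ be the area of $\partial K$, and let $M(K)=\int_{\partial K}(\kappa_1+\kappa_2)$. The \emph{horospherical hull} of a set is the intersection of the closed horoballs containing it.

\begin{cor}\label{cor}
Let $K,L\subset\HH^3$ be uniformly h-convex, and let $\varphi:K\to\HH^3$ be a contraction. If $L\subset\varphi(K)$, then $M(L)\le M(K)$. If $L$ only lies in the horospherical hull of $\varphi(K)$, then $M(L)-2A(L)\le M(K)-2A(K)$.
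\end{cor}

\begin{rmk}
We do not prove the full conjecture \eqref{KP} in $\HH^3$. In particular, for a contraction that preserves some distance, we obtain it for large radii only up to the bounded error of Theorem \ref{thm-main}. Nor do we treat the other hyperbolic mean width, the one defined by totally geodesic planes. Section \ref{sec-comments} explains where the method stops.
\end{rmk}

To prove Theorem \ref{thm-main}, we view $p$ and $q$ as linear functions on two copies of Minkowski space. A smoothed indicator function of the union or the intersection then extends to a function $\Psi(u,v)$ on the product, which describes $p$ when $v=0$ and $q$ when $u=0$. The difference of the two wave operators, applied to $\Psi$, has a fixed sign. The sign comes from mixed second derivatives, as in Slepian's inequality \cite{Slepian}. The comparison of the two factors is modelled on \'Asgeirsson's mean value theorem \cite{Asgeirsson}. The key point is that in $3+1$ dimensions the fundamental solution of the wave operator is a positive measure, and that this measure is exactly the measure on horoballs. Iterated fundamental solutions give Theorem \ref{thm-average}, which may be compared with the Gaussian-smoothed Euclidean inequalities of Aishwarya--Li \cite{AL}. For Theorem \ref{thm-large} we apply Kirchhoff's formula a second time to bound the defect from below.

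Section \ref{sec-geometry} describes horoballs and computes the volumes of large balls. Section \ref{sec-extension} constructs the extension $\Psi$ and proves the comparison formula. Section \ref{sec-monotone} contains the proofs of Theorem \ref{thm-main}, Theorem \ref{thm-average} and Corollary \ref{cor}. Section \ref{sec-large} estimates the defect and proves Theorem \ref{thm-large}.

\section{The geometry of horoballs and large balls}\label{sec-geometry}
In this section we express $W^\cup$ and $W^\cap$ as integrals over the sphere at infinity and relate them to volumes and curvature integrals.

\subsection{The light cone}\label{sec-cone}
On $\RR^4$ let $\ip xy=x_0y_0-x_1y_1-x_2y_2-x_3y_3$, and let
\[
\Lambda=\{u:\ip uu\ge0,\ u_0\ge0\},\qquad C=\partial\Lambda,\qquad \HH^3=\{x\in\Lambda:\ip xx=1\}.
\]
Then $\ip xy=\cosh d(x,y)$ for $x,y\in\HH^3$. The nonzero vectors $\xi\in C$ correspond bijectively to the closed horoballs $\{x\in\HH^3:\ip x\xi\le1\}$.

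Fix the base point $o=(1,0,0,0)$, and put $\xi_\theta=(1,\theta)$ for $\theta\in\SP^2$. Writing $\xi=s\xi_\theta$ with $s\ge0$, we define
\[
\mathrm d\mu=s\di s\di\theta ,
\]
where $\mathrm d\theta$ has total mass $4\pi$. This is the usual Lorentz invariant measure on $C$, so we may take any point of $\HH^3$ as the base point. If $d(o,p)=d$, and $\vartheta$ is the angle at $o$ between $p$ and $\theta$, then
\begin{equation}\label{fp}
f_p(\theta):=\ip p{\xi_\theta}=\cosh d-\sinh d\cos\vartheta\ \in\ [e^{-d},e^{d}].
\end{equation}

\begin{definition}
For a configuration $p$ and weights $z\in(0,\infty)^N$, let
\[
E^\cup(p,z)=\bigcup_i\{u\in\Lambda:\ip{p_i}u\le z_i\},\qquad E^\cap(p,z)=\bigcap_i\{u\in\Lambda:\ip{p_i}u\le z_i\},
\]
and let $W^*(p,z)=2\mu(C\cap E^*(p,z))$ for $*\in\{\cup,\cap\}$.
\end{definition}

The sets $E^*(p,z)$ are compact. Integrating in $s$ gives
\begin{equation}\label{Wint}
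W^\cup(p,z)=\int_{\SP^2}\max_i\frac{z_i^2}{f_{p_i}^2}\di\theta,\qquad
W^\cap(p,z)=\int_{\SP^2}\min_i\frac{z_i^2}{f_{p_i}^2}\di\theta .
\end{equation}
In the same way, the quantities \eqref{defW} are the integrals of $\max_{p\in K}f_p^{-2}$ and $\min_{p\in K}f_p^{-2}$. By invariance, $\int f_p^{-2}\di\theta=4\pi$ for every $p$.

\begin{lemma}\label{lem-two}
If $K$ is compact with diameter $D$, and $\tau=\tanh(D/2)$, then
\[
W^\cup(K)\ge4\pi(1+\tau),\qquad W^\cap(K)\le4\pi(1-\tau).
\]
\end{lemma}
\begin{proof}
By monotonicity under inclusion we may assume that $K$ consists of two points. Take their midpoint as the base point. By \eqref{fp}, the two integrals are
\[
4\pi\int_0^1\big(\cosh\tfrac D2\mp t\sinh\tfrac D2\big)^{-2}\di t=4\pi(1\pm\tau).\qedhere
\]
\end{proof}

\subsection{The volume of large balls}
Let $x(s,\theta)=\frac12(e^s\xi_\theta+e^{-s}\xi_{-\theta})$ be polar coordinates on $\HH^3$. A region $\{0\le s\le s(\theta)\}$ has volume
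\begin{equation}\label{polar}
\int_{\SP^2}\Big(\tfrac18e^{2s(\theta)}-g(s(\theta))\Big)\di\theta,\qquad g(s)=\frac s2+\frac{e^{-2s}}8 .
\end{equation}
Note that $0<g'\le\frac12$ on $[0,\infty)$.

\begin{lemma}\label{lem-radial}
Let $d(o,p)\le D$ and $r\ge D+1$. Then $B(p,r)=\{0\le s\le s_p(\theta)\}$, where
\[
|s_p-r|\le D,\qquad \big|e^{2s_p}-e^{2r}f_p^{-2}\big|\le5e^{2D}\sinh^2D .
\]
\end{lemma}
\begin{proof}
The ball is convex and contains $o$ in its interior. The first estimate is the triangle inequality. Put $a=f_p(\theta)$ and $b=f_p(-\theta)$. By \eqref{fp}, $0\le ab-1\le\sinh^2D$. The number $s_p(\theta)$ is the larger root of $ae^s+be^{-s}=2\cosh r$. Hence
\[
y:=ae^{s_p}=\cosh r+\sqrt{\sinh^2r-(ab-1)} .
\]
It follows that $0\le e^r-y\le\sinh^2D/\sinh r$. Since $r\ge1$,
\[
0\le e^{2r}-y^2\le\frac{4\sinh^2D}{1-e^{-2r}}\le5\sinh^2D .
\]
Divide by $a^2\ge e^{-2D}$ to finish.
\end{proof}

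\begin{prop}\label{prop-vol}
Let $*\in\{\cup,\cap\}$.
\begin{enumerate}
\item If $K$ is compact with diameter at most $D$, $\tau=\tanh(D/2)$, and $R\ge D+1$, then
\[
\Big|\vol K^*_R-\tfrac18e^{2R}W^*(K)+4\pi g(R)\Big|\le\tfrac{13}2\,\pi\tau e^{4D}.
\]
\item Let $z_i=e^{a_i}$. As $R\to\infty$, the union (for $*=\cup$) or the intersection (for $*=\cap$) of the balls $B(p_i,R+a_i)$ has volume
\[
\tfrac18e^{2R}W^*(p,z)-2\pi R+O(1).
\]
\end{enumerate}
\end{prop}
\begin{proof}
For (1), take the base point in $K$. The radial function of $K^*_R$ is the maximum or the minimum of the functions $s_p$, $p\in K$. Both estimates of Lemma \ref{lem-radial} pass to maxima and minima. By \eqref{polar}, the error is at most
\[
4\pi\Big(\tfrac58e^{2D}\sinh^2D+\tfrac D2\Big).
\]
We have
\begin{equation}\label{sinh}
\sinh D=\tau(1+\cosh D)\le2\tau e^D .
\end{equation}
Together with $D\le\sinh D\le\frac12e^D$, this gives $\sinh^2D\le\tau e^{2D}$ and $D\le2\tau e^D$. So the error is at most $\pi\tau(\frac52e^{4D}+4e^D)$, which proves (1).

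For (2), apply Lemma \ref{lem-radial} with $r=R+a_i$ to each ball. Then use \eqref{Wint} and \eqref{polar}, noting that $g(s(\theta))=R/2+O(1)$.
\end{proof}

\subsection{Uniformly h-convex bodies}
The next formulas are classical in substance. Their difference is Santal\'o's formula \cite{Santalo} for the measure of the horospheres meeting an h-convex body.

\begin{lemma}\label{lem-hconvex}
If $K$ is uniformly h-convex, then
\[
W^\cup(K)=4\pi+2A(K)+M(K),\qquad W^\cap(K)=4\pi+2A(K)-M(K).
\]
\end{lemma}
\begin{proof}
Let $\nu$ be the outer unit normal at $x\in\partial K$. The null vectors $\xi^+=x+\nu$ and $\xi^-=x-\nu$ represent the horoball touching $K$ at $x$ from outside and the horoball touching $K$ at $x$ and containing it. For a uniformly h-convex body, the maps sending $x$ to the centers of these horoballs are diffeomorphisms onto $\SP^2$. For $\xi^+$ this is the ordinary hyperbolic Gauss map of a convex surface, and for $\xi^-$ it is the horospherical Gauss map of \cite{ACW}. Thus $\xi^\pm$ parametrize the sections $s_\pm(\theta)\xi_\theta$ of $C$, where $s_+=\max_Kf_p^{-1}$ and $s_-=\min_Kf_p^{-1}$.

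The form $-\ip\cdot\cdot$ induces the metric $s_\pm^2g_{\SP^2}$ on these sections, so their areas are $W^\cup(K)$ and $W^\cap(K)$. On the other hand, $\mathrm d\xi^\pm=(1\pm\kappa_i)\di x$ in the principal directions. So the areas also equal $\int_{\partial K}(1\pm\kappa_1)(1\pm\kappa_2)$. The Gauss--Bonnet theorem gives $\int_{\partial K}\kappa_1\kappa_2=4\pi+A(K)$, and the formulas follow.
\end{proof}

\section{The extension to a product of two light cones}\label{sec-extension}
In this section we put two configurations into a single function and derive an exact formula for the difference of their measures.

\subsection{The fundamental solutions}
Let $\Box=\partial_0^2-\partial_1^2-\partial_2^2-\partial_3^2$. Call a smooth function on $\RR^4$ \emph{admissible} if its support meets $\Lambda$ in a compact set. Define positive measures on $\Lambda$ by letting $\rho_0$ be the unit mass at the origin, $\rho_1=\mu/4\pi$, and
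\[
\mathrm d\rho_k=\frac{\ip uu^{k-2}}{2^{2k-1}\pi\,(k-1)!\,(k-2)!}\di u\qquad(k\ge2).
\]

\begin{lemma}[Kirchhoff, M.~Riesz \cite{Riesz}]\label{lem-riesz}
For every admissible $G$ and every $k\ge1$,
\[
\int\Box G\di\rho_k=\int G\di\rho_{k-1}.
\]
In particular, $\int_C\Box G\di\mu=4\pi G(0)$.
\end{lemma}
\begin{proof}
After multiplying by a cutoff function, we may assume that $G$ has compact support. The measure $\rho_k$ is the Riesz distribution $R_{2k}$ of the future cone, and the statement is the relation $\Box R_{\alpha+2}=R_\alpha$ of \cite{Riesz}.

Theorems \ref{thm-main} and \ref{thm-large} need only $k=1$, so we recall that case. Let $\bar G(t,r)$ be the mean of $G(t,r\theta)$ over $\theta\in\SP^2$. Then
\[
\frac1{4\pi}\int_C\Box G\di\mu=\int_0^\infty\big[(\partial_t^2-\partial_r^2)(r\bar G)\big](r,r)\di r
=-\big[(\partial_t-\partial_r)(r\bar G)\big](0,0)=G(0).\qedhere
\]
\end{proof}

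We shall also use that, for admissible $G$,
\begin{equation}\label{euler}
\int_C\sum_{\alpha=0}^3u_\alpha\partial_\alpha G\di\mu=-2\int_CG\di\mu .
\end{equation}
This is an integration by parts in $s$.

\subsection{The extended indicator function}
Fix configurations $p,q\in(\HH^3)^N$ and weights $z\in(0,\infty)^N$. Let $h:\RR\to[0,1]$ be smooth and nonincreasing, with $h=1$ on $(-\infty,0]$ and $h=0$ on $[1,\infty)$. For $\delta>0$ and $x\in\RR^N$, put $h_i=h\big((x_i-z_i)/\delta\big)$ and
\[
F^\cap(x)=\prod_ih_i,\qquad F^\cup(x)=1-\prod_i(1-h_i).
\]
We write $F$ for either function and use subscripts on $F$ for its partial derivatives. Set $\epsilon=1$ for $F^\cap$ and $\epsilon=-1$ for $F^\cup$. Differentiating the products gives
\begin{equation}\label{signs}
F_i\le0,\qquad \epsilon F_{ij}\ge0\quad(i\ne j).
\end{equation}
Moreover, the support of $F_i$ lies in $\{z_i\le x_i\le z_i+\delta\}$.

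\begin{definition}
The \emph{extended indicator function} of the pair $(p,q)$ is
\[
\Psi(u,v)=F\big(\ip{p_1}u+\ip{q_1}v,\ \dots,\ \ip{p_N}u+\ip{q_N}v\big),\qquad u,v\in\RR^4 .
\]
\end{definition}

On the support of $\Psi$ we have $\ip{p_i}u+\ip{q_i}v\le z_i+\delta$ for some $i$. Hence this support meets $\Lambda\times\Lambda$ in a compact set. As $\delta\downarrow0$, the restrictions of $\Psi(\cdot,0)$ and $\Psi(0,\cdot)$ to $\Lambda$ decrease to the indicator functions of $E^*(p,z)$ and $E^*(q,z)$.

\begin{prop}[Comparison formula]\label{prop-formula}
Let $\Delta_{ij}=\cosh d(p_i,p_j)-\cosh d(q_i,q_j)$. For every $k\ge1$,
\begin{multline}\label{formula}
\epsilon\Big(\int\Psi(0,v)\di\rho_k(v)-\int\Psi(u,0)\di\rho_k(u)\Big)\\
=\sum_{m=1}^k\iint\sum_{i\ne j}\Delta_{ij}\,|F_{ij}|\di\rho_m(u)\di\rho_{k+1-m}(v),
\end{multline}
where $F_{ij}$ is evaluated at the same argument as $F$ in $\Psi(u,v)$.
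\end{prop}
\begin{proof}
By the chain rule,
\[
\Box_u\Psi=\sum_{i,j}\ip{p_i}{p_j}F_{ij},\qquad \Box_v\Psi=\sum_{i,j}\ip{q_i}{q_j}F_{ij}.
\]
The diagonal terms cancel in the difference, because $\ip{p_i}{p_i}=\ip{q_i}{q_i}=1$. So \eqref{signs} gives
\[
\epsilon(\Box_u-\Box_v)\Psi=\sum_{i\ne j}\Delta_{ij}|F_{ij}| .
\]
By Lemma \ref{lem-riesz} and Fubini's theorem,
\[
\iint(\Box_u-\Box_v)\Psi\di\rho_m\di\rho_{k+1-m}
=\iint\Psi\di\rho_{m-1}\di\rho_{k+1-m}-\iint\Psi\di\rho_m\di\rho_{k-m}.
\]
The sum over $m=1,\dots,k$ telescopes to $\iint\Psi\di\rho_0\di\rho_k-\iint\Psi\di\rho_k\di\rho_0$. This is \eqref{formula}.
\end{proof}

\section{Monotonicity under contractions}\label{sec-monotone}
\subsection{The weighted inequality}
The next statement contains both Theorem \ref{thm-main} and Theorem \ref{thm-average}.

\begin{thm}\label{thm-weighted}
If $q$ is a contraction of $p$ in $\HH^3$, then for all $z\in(0,\infty)^N$ and all $k\ge1$,
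\[
\rho_k(E^\cup(q,z))\le\rho_k(E^\cup(p,z)),\qquad \rho_k(E^\cap(q,z))\ge\rho_k(E^\cap(p,z)).
\]
In particular, $W^\cup(q,z)\le W^\cup(p,z)$ and $W^\cap(q,z)\ge W^\cap(p,z)$.
\end{thm}
\begin{proof}
All the $\Delta_{ij}$ are nonnegative, and so are all the measures $\rho_m$. Hence the right side of \eqref{formula} is nonnegative. Let $\delta\downarrow0$ and use dominated convergence on the left side. The last assertion is the case $k=1$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm-main} and \ref{thm-average} and of Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{thm-main}]
For finite $K$, take $z=(1,\dots,1)$ in Theorem \ref{thm-weighted}. For general $K$, choose increasing finite sets $K_n\subset K$ with dense union. By \eqref{Wint} and dominated convergence, $W^*(K_n)\to W^*(K)$ and $W^*(\varphi(K_n))\to W^*(\varphi(K))$. This proves the first statement.

For the second statement, apply Proposition \ref{prop-vol}(2) to $p$ and to $q$. The terms $-2\pi R$ cancel, and Theorem \ref{thm-weighted} compares the leading terms.
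\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-average}]
In the interior of $\Lambda$ write $u=\sigma x$, with $\sigma>0$ and $x\in\HH^3$. Then $\mathrm du=\sigma^3\di\sigma\di\!\vol(x)$. For $k\ge2$ and $z=(1,\dots,1)$, integration in $\sigma$ shows that $\rho_k(E^\cup(p,z))$ is a positive constant times
\[
\int_{\HH^3}\max_i\,\cosh^{-2k}d(x,p_i)\di\!\vol(x).
\]
The same holds for $E^\cap$, with a minimum. The integrands are $O(e^{-2kd(o,x)})$, and $k\geq 2$. So dominated convergence extends Theorem \ref{thm-weighted} to compact sets as above. Finally, the layer cake formula gives
\[
\int_{\HH^3}\max_{p\in K}\cosh^{-2k}d(x,p)\di\!\vol(x)=2k\int_0^\infty\vol K^\cup_R\,\frac{\sinh R}{\cosh^{2k+1}R}\di R ,
\]
and likewise for the minimum and $K^\cap_R$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $L$ lies in the horospherical hull of $\varphi(K)$, then every horoball containing $\varphi(K)$ contains $L$. Hence
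\[
W^\cap(L)\ge W^\cap(\varphi(K))\ge W^\cap(K).
\]
By Lemma \ref{lem-hconvex}, this is the second assertion. If $L\subset\varphi(K)$, then also $W^\cup(L)\le W^\cup(\varphi(K))\le W^\cup(K)$. The first assertion follows, since $2M=W^\cup-W^\cap$.
\end{proof}

\section{The Kneser--Poulsen inequalities for large radii}\label{sec-large}
To return to finite radii, we need a lower bound for the right side of \eqref{formula} that beats the errors in Proposition \ref{prop-vol}.

\subsection{A lower bound for the defect}
For $v\in C$, put $z^v_i=z_i-\ip{q_i}v$. Let $C'$ be the set of $v\in C$ for which all the $z_i^v$ are positive. It is a neighborhood of $0$ in $C$. For $y\in(0,\infty)^N$ define
\[
J^\cup(y)=\frac{W^\cup(p,y)}{(\max_iy_i)^2}-4\pi,\qquad J^\cap(y)=4\pi-\frac{W^\cap(p,y)}{(\min_iy_i)^2}.
\]
By \eqref{Wint}, both functions are continuous and nonnegative.

\begin{prop}\label{prop-defect}
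Suppose that $d(q_i,q_j)\le\lambda\,d(p_i,p_j)$ for all $i,j$, where $0\le\lambda\le1$. Then, for $*\in\{\cup,\cap\}$,
\[
\epsilon\big(W^*(q,z)-W^*(p,z)\big)\ \ge\ \frac{1-\lambda^2}{2\pi}\int_{C'}J^*(z^v)\di\mu(v).
\]
\end{prop}
\begin{proof}
Put $c_{ij}=\ip{p_i}{p_j}$. Since $\cosh\lambda t-1\le\lambda^2(\cosh t-1)$, we have $\Delta_{ij}\ge(1-\lambda^2)(c_{ij}-1)$. Define
\[
T_\delta(v)=\int_C\sum_{i\ne j}(c_{ij}-1)|F_{ij}|\di\mu(u)\ \ge\ 0 .
\]
Multiply \eqref{formula} for $k=1$ by $8\pi$ and let $\delta\downarrow0$. This gives
\[
\epsilon\big(W^*(q,z)-W^*(p,z)\big)\ \ge\ \frac{1-\lambda^2}{2\pi}\,\liminf_{\delta\downarrow0}\int_CT_\delta\di\mu .
\]
By Fatou's lemma, it suffices to prove that
\begin{equation}\label{Tgoal}
\liminf_{\delta\downarrow0}T_\delta(v)\ge J^*(z^v)\qquad\text{for }v\in C'.
\end{equation}

Fix $v\in C'$. Put $y=z^v$, $\ell_i(u)=\ip{p_i}u$ and $G=\Psi(\cdot,v)$. Then $G(0)=1$, and $y_i\le\ell_i\le y_i+\delta$ on the support of $F_i$. In the rest of the proof, all integrals are over $u\in C$ with respect to $\mu$. Lemma \ref{lem-riesz} gives
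\begin{equation}\label{T1}
4\pi=\sum_i\int F_{ii}+\sum_{i\ne j}\int c_{ij}F_{ij}.
\end{equation}
The function $F_i/\ell_i$ is admissible. Applying \eqref{euler} to it yields
\[
\sum_j\int\frac{\ell_j}{\ell_i}F_{ij}=-\int\frac{F_i}{\ell_i}=\int\frac{|F_i|}{\ell_i}.
\]
We use this to eliminate $\int F_{ii}$ from \eqref{T1}, and we symmetrize in $i$ and $j$. With $S=\sum_i\int|F_i|/\ell_i$, the result is
\[
4\pi-S=\sum_{i\ne j}\int\Big(c_{ij}-\frac12\Big(\frac{\ell_i}{\ell_j}+\frac{\ell_j}{\ell_i}\Big)\Big)F_{ij}.
\]
Now $\frac12(t+t^{-1})\ge1$ for $t>0$, and $\epsilon F_{ij}=|F_{ij}|$. Therefore
\begin{equation}\label{T2}
T_\delta(v)\ge\epsilon(4\pi-S).
\end{equation}

It remains to estimate $S$. Applying \eqref{euler} to $G$ gives $\sum_i\int\ell_i|F_i|=2\int G$. Hence
\[
\frac{2\int G}{(\max_iy_i+\delta)^2}\ \le\ S\ \le\ \frac{2\int G}{(\min_iy_i)^2}.
\]
Also $2\int G\to W^*(p,y)$ as $\delta\downarrow0$. Insert the lower bound for $S$ into \eqref{T2} when $*=\cup$, and the upper bound when $*=\cap$. This proves \eqref{Tgoal}.
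\end{proof}

\begin{prop}\label{prop-gap}
Let $K\subset\HH^3$ be compact with diameter $D>0$, and let $\tau=\tanh(D/2)$. If $\varphi:K\to\HH^3$ is $\lambda$-Lipschitz with $0\le\lambda\le1$, then, for $*\in\{\cup,\cap\}$,
\[
\epsilon\big(W^*(\varphi(K))-W^*(K)\big)\ \ge\ \frac{\pi}{800}(1-\lambda^2)\,\tau e^{-2D}.
\]
\end{prop}
\begin{proof}
We may approximate $K$ by finite subsets containing two points at distance $D$. So assume that $K=\{p_1,\dots,p_N\}$, and put $q_i=\varphi(p_i)$ and $z=(1,\dots,1)$. Take $q_1$ as the base point for the variable $v$. Consider $v=s\xi_\theta$ with $s\le s_0:=e^{-D}/40$. By \eqref{fp},
\[
0<1-se^{D}\le z_i^v\le1-se^{-D},
\]
so $v\in C'$. Put $\beta=(\min_iz_i^v/\max_iz_i^v)^2$. By \eqref{sinh},
\[
\sqrt\beta\ \ge\ 1-\frac{2s\sinh D}{1-se^{-D}}\ \ge\ 1-\frac{4\tau}{39}\ \ge\ 1-\frac\tau8 ,
\]
and so $\beta\ge1-\tau/4$.

The function $W^*(p,y)$ is increasing in each $y_i$ and homogeneous of degree two in $y$. Hence Lemma \ref{lem-two} gives
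\[
J^\cup(z^v)\ge4\pi\big(\beta(1+\tau)-1\big)\ge2\pi\tau,\qquad
J^\cap(z^v)\ge4\pi\Big(1-\frac{1-\tau}\beta\Big)\ge2\pi\tau .
\]
The set $\{s\le s_0\}$ has measure $2\pi s_0^2$. So Proposition \ref{prop-defect} gives the lower bound $2\pi(1-\lambda^2)\tau s_0^2$, as claimed.
\end{proof}

\subsection{Proof of Theorem \ref{thm-large}}
(1) Both $K$ and $\varphi(K)$ have diameter at most $D$, and $R\ge D+1$. By Propositions \ref{prop-vol}(1) and \ref{prop-gap},
\[
\epsilon\big(\vol\varphi(K)^*_R-\vol K^*_R\big)\ \ge\ \pi\tau e^{4D}\Big(\frac{(1-\lambda^2)e^{2R-6D}}{6400}-13\Big).
\]
The hypothesis on $R$ says that $(1-\lambda^2)e^{2R-6D}\ge e^{12}$. Since $e^{12}>83200=13\cdot6400$, the right side is positive.

(2) A strict contraction of a finite configuration satisfies the hypothesis of Proposition \ref{prop-defect} for some $\lambda<1$. Put $z_i=e^{a_i}$.

Suppose first that $J^*(z)>0$. Then $J^*(z^v)$ is positive for $v$ near $0$, so $\epsilon(W^*(q,z)-W^*(p,z))>0$. Proposition \ref{prop-vol}(2) gives the required inequality for all large $R$.

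Suppose next that $J^\cup(z)=0$, and let $z_m$ be the largest weight. By \eqref{Wint} and continuity, $z_i/f_{p_i}\le z_m/f_{p_m}$ on $\SP^2$ for every $i$. Taking $p_m$ as the base point in \eqref{fp}, we find that $d(p_i,p_m)\le a_m-a_i$. The same inequalities then hold for $q$. So in each configuration the $m$-th ball contains all the others, and the two unions have equal volume.

If $J^\cap(z)=0$, the same argument with the smallest weight shows that in each configuration the smallest ball lies in all the others. The two intersections then have equal volume. \qed

\subsection{Some comments on the hypotheses}\label{sec-comments}
In Euclidean space the mean width decreases strictly under every contraction that is not a congruence, and this is what Gorbovickis \cite{G1} uses to reach finite radii. The analogous statement fails for $W^\cup$. Let $p_2$ be the base point, and let $p_1$ and $p_3$ lie at distance $d>0$ from it in opposite directions. By \eqref{fp}, the sets $\{f_{p_1}<1\}$ and $\{f_{p_3}<1\}$ are caps of angular radius $\arccos\tanh(d/2)<\pi/2$. If the chain is bent slightly at $p_2$, then $d(p_1,p_3)$ decreases but the caps stay disjoint, so $W^\cup$ does not change. This is why our passage to finite radii assumes a strict contraction.

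The dimension enters through the positivity in Lemma \ref{lem-riesz}. In $n+1$ dimensions with $n\ge4$, the fundamental solution of the wave operator supported in the future cone is not a measure, and the right side of \eqref{formula} has no evident sign. One case in higher dimensions does follow. Suppose that $p$ and $q$ both lie in a totally geodesic $\HH^3\subset\HH^{2k+1}$, where $k\ge2$. Orthogonal projection onto $\RR^4$ carries the invariant measure on the light cone of $\HH^{2k+1}$ to a multiple of $\rho_k$, because
\[
\int_{\RR^{2k-2}}\delta_0\big(\ip uu-|w|^2\big)\di w=\mathrm{const}\cdot\ip uu^{k-2}
\]
for $u$ in the interior of $\Lambda$, where $\delta_0$ is the Dirac function. So Theorem \ref{thm-weighted} gives the two horoball inequalities of Theorem \ref{thm-main} for such configurations in every odd dimension $2k+1\ge5$.

\end{document}
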